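\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ie}{\leqslant}
\newcommand{\se}{\geqslant}
\newcommand{\D}{\mathbb D}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{problem}{Problem}

\begin{document}

\title[Pawlowski's problem]{Pawlowski's centroid problem for high degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pawlowski asked for the largest possible distance $\gamma_n$ from the centroid of the
zeros to the nearest critical point, among polynomials of degree $n$ with all zeros in
the closed unit disk. The known bounds leave $n(1-\gamma_n)$ anywhere between $1/2$ and
about $\log n$. We solve the problem asymptotically: up to an error
$O(n^{-2}\log^3 n)$, the number $\gamma_n$ is the positive root of $x^{n-1}+x=1$. In
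particular $n(1-\gamma_n)=\log n-\log\log n+o(1)$, so $z^n-z$ is not extremal in high
degree. The upper bound adapts D\'egot's approach to Sendov's conjecture. The lower
bound comes from explicit polynomials related to the Stirling numbers.
\end{abstract}

\maketitle

\section{Introduction}

In 1998 Pawlowski \cite{Pa} raised the following question.

\begin{problem}
Let $P$ be a polynomial of degree $n\se2$ with all its zeros in the closed unit disk,
and let $d(P)$ be the distance from the centroid of these zeros to the nearest zero of
$P'$. What is the maximum $\gamma_n$ of $d(P)$?
\end{problem}

He proved that $\gamma_3=2/3$ and that $\gamma_n\ie 2n^{1/(n-1)}/(n^{2/(n-1)}+1)$.
Zhang \cite{Zh1} improved the upper bound by means of Schoenberg's inequality. With the
example $z^n-z$, this gives for $n\se3$ the best estimates known to us:
\begin{equation}\label{known}
n^{-1/(n-1)}\ie\gamma_n\ie\sqrt{\frac{n-2}{n-1}} .
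\end{equation}
The left side is close to $1-\frac{\log n}{n}$ and the right side to $1-\frac1{2n}$, so
even the order of $1-\gamma_n$ was undecided. The neighbouring conjectures of Sendov
\cite{De,Ta,Ma} and Schmeisser \cite{Zh2} have now been proved, but their statements
concern disks of radius $1$ and do not give this order.

Let $\rho_n$ be the positive root of $x^{n-1}+x=1$. We shall prove that
\[
\gamma_n=\rho_n+O\Big(\frac{\log^3n}{n^2}\Big)=1-\frac{\log n-\log\log n+o(1)}{n},
\]
and we shall locate the zeros and critical points of the nearly extremal polynomials.

The upper bound follows an idea of D\'egot \cite{De}. If the critical points avoid a
large disk, one first shows that $|P(0)|$ is not small, so that the zeros are close to
the unit circle. One can then reflect in that circle at the cost of a controlled
Blaschke product, and obtain two incompatible estimates at a well chosen real point.
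Here we reflect twice: in the unit circle, and in the boundary of the disk free of
critical points. The estimates at the origin show that $d(P)^{n-1}$ is essentially at
most the modulus of the centroid. The estimates at a point near the unit circle show
that this modulus is essentially at most $1-d(P)$. As in Tao's work \cite{Ta}, we argue
along a sequence of polynomials and use compactness. Comparisons of $P$ and $P'$ at the
origin also play a part in the proof of Sendov's conjecture \cite{Ma}.

\section{Background}

We write $\D$ for the open unit disk. Reflection in a circle rests on the identity
\begin{equation}\label{refl}
|1-\overline vu|^2-|u-v|^2=(1-|u|^2)(1-|v|^2),
\end{equation}
as in \cite{De}. We also need two classical forms of Schwarz's lemma (see
\cite[Chapter I]{Ga}).

\begin{theorem}[Schwarz--Pick]\label{pick}
If $f$ is holomorphic on $\D$ and $|f|\ie1$, then for $z\in\D$
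\[
|f'(z)|\ie\frac{1-|f(z)|^2}{1-|z|^2}\qquad\text{and}\qquad |f(z)|\ie|f(0)|+|z| .
\]
\end{theorem}

\begin{theorem}[Carath\'eodory]\label{cara}
If $f$ is holomorphic on $\D$ and $\Re f\se0$, then for $z,w\in\D$
\[
|f(z)|\ie\frac{1+h}{1-h}\,|f(w)|,\qquad\text{where}\quad
h=\Big|\frac{z-w}{1-\overline wz}\Big| .
\]
\end{theorem}

The Stirling number $S(n,k)$ counts the partitions of a set of $n$ elements into $k$
blocks. It satisfies
\begin{equation}\label{stir}
\begin{gathered}
k!\,S(n,k)=\sum_{j=0}^k(-1)^{k-j}\binom kj j^n,\\
S(n,k)=k\,S(n-1,k)+S(n-1,k-1).
\end{gathered}
\end{equation}

\section{Notations}

Throughout, $m=n-1$ and
\[
P(z)=\prod_{i=1}^n(z-z_i),\qquad P'(z)=n\prod_{j=1}^m(z-\zeta_j),
\]
with $|z_i|\ie1$. By the Gauss--Lucas theorem $|\zeta_j|\ie1$. The zeros and the
critical points have the same centroid $c$, and after a rotation we have $0\ie c\ie1$.
We put
\[
\gamma=d(P)=\min_j|\zeta_j-c|,\qquad \delta=1-\gamma,\qquad
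\theta=1-\rho_n=\rho_n^m,
\]
and we introduce the reflected polynomials
\[
P^*(z)=\prod_{i=1}^n(1-\overline{z_i}z),\qquad
Q(z)=\prod_{j=1}^m(1-\overline{\zeta_j}z).
\]
They do not vanish in $\D$. Comparing coefficients gives $nQ=nP^*-z(P^*)'$.

\begin{definition}
On $\D$ we set
\[
B=\frac P{P^*},\qquad G=\frac{P'}{nQ},\qquad W=-\frac{(P^*)'}{nQ}.
\]
If $\gamma>0$, we set on the disk $|z-c|<\gamma$
\[
A(z)=\prod_{j=1}^m\frac{\gamma^2-(\overline{\zeta_j}-c)(z-c)}{\gamma\,(z-\zeta_j)} .
\]
\end{definition}

\begin{theorem}\label{ident}
The functions $A,B,G,W$ are holomorphic and of modulus at most $1$ on their disks. We
have $W(0)=c$, $P^*=(1-zW)Q$ and
\begin{equation}\label{I}
G=-BW+\frac{1-zW}{n}\,B' .
\end{equation}
Put $N(z)=\gamma^2+c(z-c)$ and $\sigma(z)=(z-c)/N(z)$. Wherever all terms are defined,
\begin{equation}\label{II}
E(z):=A(z)G(z)=\Big(\frac{N(z)}{\gamma}\Big)^m\,\frac{Q(\sigma(z))}{Q(z)} .
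\end{equation}
\end{theorem}

\begin{proof}
The bounds for $B$ and $G$ follow from \eqref{refl}. So does the bound for $A$, whose
factors are $(1-\overline vu)/(u-v)$ with $u=(z-c)/\gamma$, $v=(\zeta_j-c)/\gamma$ and
$|u|<1\ie|v|$.

On $\D$, the function $z(P^*)'/P^*=-\sum\overline{z_i}z/(1-\overline{z_i}z)$ has real
part less than $n/2$. Hence $|z(P^*)'|<|nP^*-z(P^*)'|$, which means $|zW|<1$. Schwarz's
lemma gives $|W|\ie1$. (This is the classical inequality behind the Erd\H os--Lax
theorem, see \cite{RS}.)

Next, $(P^*)'(0)=-nc$ and $P^*=Q+z(P^*)'/n=(1-zW)Q$. Dividing
$P'=B(P^*)'+B'P^*$ by $nQ$ gives \eqref{I}. Finally, \eqref{II} follows from
\[
\gamma^2-(\overline{\zeta_j}-c)(z-c)=N(z)\big(1-\overline{\zeta_j}\sigma(z)\big).
\qedhere
\]
\end{proof}

Identity \eqref{I} already gives the order of $1-\gamma_n$, with explicit constants.

\begin{cor}\label{explicit}
For $n\se7$ we have $\gamma_n^{\,n-1}\ie\dfrac2{\sqrt{e(n-1)}}+\dfrac1n$.
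\end{cor}

\begin{proof}
If $c=1$ then $\gamma=0$, so assume $c<1$. The mean of the numbers $|1-c\zeta_j|^2$ is
at most $1-2c^2+c^2$, hence $|Q(c)|\ie(1-c^2)^{m/2}$. Theorem \ref{pick} gives
$|W(c)|\ie2c$ and $|B'(c)|\ie1/(1-c^2)$. By \eqref{I},
\[
\gamma^m\ie\frac{|P'(c)|}n=|G(c)Q(c)|
\ie2c\,e^{-mc^2/2}+\frac{(1+2c^2)(1-c^2)^{m/2-1}}n .
\]
The first term is at most $2/\sqrt{em}$. The second is at most $1/n$, because $m\se6$
and $(1+2u)(1-u)^2\ie1$ on $[0,1]$.
\end{proof}

\begin{remark}
This improves the upper bound in \eqref{known} for every $n\se9$. Indeed the bound
above decreases with $n$ and is less than $0.55$ for $n=9$, whereas $(1-1/m)^{m/2}$
increases and exceeds $0.58$ for $n=9$.
\end{remark}

\begin{definition}
We put $T=\sum_{j}(1-|\zeta_j|^2)$ and, for $0<x<1$,
\[
\Pi(x)=\Re\,\frac{1+xW(x)}{1-xW(x)}=\frac{1-|xW(x)|^2}{|1-xW(x)|^2}.
\]
\end{definition}

\section{Lemmas}

The following five elementary facts are proved in Section \ref{proofs}.

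\begin{lemma}\label{rho}
Let $\lambda_n>0$ be defined by $\lambda_ne^{\lambda_n}=n$. Then
$n\theta=\lambda_n+O(n^{-1}\log^2n)$. In particular $n\theta=\log n-\log\log n+o(1)$.
\end{lemma}

\begin{lemma}\label{diff}
For $0\ie k\ie n$, the polynomial
\[
D_{n,k}(t)=\sum_{j=0}^k(-1)^{k-j}\binom kj(t+j)^n
\]
has degree $n-k$, and all its zeros lie on the line $\Re t=-k/2$.
\end{lemma}

\begin{lemma}\label{logder}
For $z\in\D$ and $0<x<1$,
\[
\Big|\frac{Q'(z)}{Q(z)}+\frac{nW(z)}{1-zW(z)}\Big|\ie\frac1{1-|z|},\qquad
n\,\Pi(x)\ie\sum_{j=1}^m\frac{1-x^2|\zeta_j|^2}{|1-x\zeta_j|^2}+\frac2{1-x}.
\]
\end{lemma}

\begin{lemma}\label{blas}
We have $0\ie T\ie m(1-\gamma^2-c^2)$, and $|G(x)|\ie e^{-(1-x)T/4}$ for $0<x<1$. If
$\gamma>c$, then
\[
-\log|G(0)|\ie\frac{T}{2(\gamma-c)^2}.
\]
\end{lemma}

\begin{lemma}\label{circle}
Let $0<r_1<r_2<1$ and assume $|P(0)|\se1/n$. There is $r\in[r_1,r_2]$ such that, on the
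circle $|z|=r$, the function $B$ does not vanish and $|B'/B|\ie C\log^2n$. The constant
$C$ depends only on $r_1$ and $r_2$.
\end{lemma}

\section{Lower Estimation of $\gamma_n$}

\begin{definition}
For $2\ie k\ie n$, let
\[
F_{n,k}(z)=\sum_{j=0}^k(-1)^{k-j}\binom kj(jz+k-j)^n,\qquad
c_{n,k}=\frac{S(n-1,k-1)}{S(n,k)} .
\]
\end{definition}

\begin{theorem}\label{family}
The polynomial $F_{n,k}$ has degree $n$. Its zeros lie on the unit circle and have
centroid $c_{n,k}$. Its critical points lie on the circle
$|z-\frac1{k+1}|=\frac k{k+1}$. Consequently
\begin{equation}\label{low}
\gamma_n\se\frac k{k+1}-\Big|c_{n,k}-\frac1{k+1}\Big| .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{stir}, the coefficient of $z^n$ is $k!\,S(n,k)$ and that of $z^{n-1}$ is
\[
n\,k!\,\big(kS(n-1,k)-S(n,k)\big)=-n\,k!\,S(n-1,k-1).
\]
This gives the degree and the centroid. For $z\ne1$, using
$j\binom kj=k\binom{k-1}{j-1}$, we have
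\begin{align*}
F_{n,k}(z)&=(z-1)^n\,D_{n,k}\Big(\frac k{z-1}\Big),\\
F_{n,k}'(z)&=nk\,(z-1)^{n-1}\,D_{n-1,k-1}\Big(1+\frac k{z-1}\Big).
\end{align*}
By Lemma \ref{diff}, a zero $z\neq1$ satisfies $\Re\frac1{z-1}=-\frac12$, and a
critical point $z\neq1$ satisfies $\Re\frac1{z-1}=-\frac{k+1}{2k}$. The equation
$\Re\frac1{z-1}=-\frac1{2r}$ describes the circle of center $1-r$ and radius $r$, with
the point $1$ removed. This gives the two circles, and \eqref{low} follows from the
triangle inequality.
\end{proof}

\begin{theorem}\label{lower}
We have $\gamma_n\se\rho_n-O(n^{-2}\log^3n)$.
\end{theorem}

\begin{proof}
Take $k=\lfloor1/\theta\rfloor-1$ and $s=1/(k+1)$. By Lemma \ref{rho}, $2\ie k\ie n$
for large $n$, and
\begin{equation}\label{s}
s=\theta+O(\theta^2),\qquad
(1-s)^m=\rho_n^m\big(1+O(n\theta^2)\big)=\theta+O(n\theta^3).
\end{equation}
Let $P$ be the monic multiple of $F_{n,k}$, so that $c=c_{n,k}>0$. Since its zeros are
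on the unit circle, $B$ is a constant of modulus $1$. Then \eqref{I} gives
$\prod|\zeta_j|=|G(0)|=c$.

Write $\zeta_j=s+(1-s)u_j$ with $|u_j|=1$. We have $\sum u_j=m(c-s)/(1-s)$ and
$\log|\zeta_j|=\log(1-s)+\frac s{1-s}\Re u_j+O(s^2)$. Summing over $j$,
\begin{equation}\label{boot}
\log c=m\log(1-s)+\frac{msc}{(1-s)^2}+O(ns^2).
\end{equation}
The number $nS(n-1,k-1)$ counts the partitions into $k$ blocks with one marked
singleton, so it is at most $kS(n,k)$. Thus $c\ie k/n$ and $msc\ie1$. Now \eqref{s} and
\eqref{boot} give $c=O(\theta)$. Inserting this in \eqref{boot}, we obtain
$\log c=m\log(1-s)+O(n\theta^2)$, that is $c=\theta+O(n\theta^3)$. By \eqref{low},
$\gamma_n\se1-\theta-O(n\theta^3)$.
\end{proof}

\section{Estimations at the Origin}

In this section and the next two, $P$ runs through a sequence of polynomials whose
degrees $n$ tend to infinity. We assume that
\begin{equation}\tag{H}\label{H}
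\gamma\se\rho_n-\frac\varepsilon n,\qquad\text{where}\quad
\frac{\log^2n}n\ie\varepsilon=\varepsilon_n\longrightarrow0 .
\end{equation}
Limits are taken along the sequence. Inequalities are asserted for $n$ large enough,
and the constants in $O(\cdot)$ are absolute. From \eqref{H} and Lemma \ref{rho},
\begin{equation}\label{H2}
\gamma^m\se(1-2\varepsilon)\theta,\qquad \delta\ie(1+\varepsilon)\theta,\qquad
\theta\sim\frac{\log n}n .
\end{equation}

\begin{theorem}\label{rough}
Under \eqref{H}, the measures which give mass $1/m$ to each $\zeta_j$ converge weakly
to the uniform measure on the unit circle. Moreover $c\sim\delta\sim\theta$ and
$T\se\log n$.
\end{theorem}

\begin{proof}
Lemma \ref{blas} gives $c^2\ie1-\gamma^2\ie2\delta$. Hence $c\to0$,
$m\delta(c+\delta)\to0$ and $|\zeta_j|\se\gamma-c\to1$. By the same lemma,
\[
-\log|G(0)|\ie\frac{m\delta}{(\gamma-c)^2}=m\delta+o(1).
\]
Since $e^{-m\delta}\se\gamma^m$, we get $|G(0)|\se(1-o(1))\theta$. On the other hand,
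\eqref{I} and Theorem \ref{pick} give $|G(0)|\ie c|B(0)|+1/n$. As $n\theta\to\infty$,
\begin{equation}\label{cB}
c\,|B(0)|\se(1-o(1))|G(0)|\se(1-o(1))\theta .
\end{equation}
In particular $|P(0)|=|B(0)|\se1/n$ and $|B(0)/G(0)|\to\infty$.

We claim that $W\to0$ locally uniformly in $\D$. Otherwise, by Montel's theorem, a
subsequence converges to a function which is not identically zero. Then there are
$\eta>0$ and $0<r_1<r_2<1$ such that $|W|\se2\eta$ on $r_1\ie|z|\ie r_2$, for large $n$
in this subsequence. On the circle $|z|=r$ given by Lemma \ref{circle}, \eqref{I}
yields
\[
\Big|\frac GB\Big|\se2\eta-\frac{2C\log^2n}n\se\eta .
\]
The function $B/G$ is holomorphic on $|z|\ie r$, because $\gamma-c>r_2$. The maximum
principle gives $|B(0)/G(0)|\ie1/\eta$, a contradiction. This proves the claim.

By Lemma \ref{logder}, $Q'/(mQ)\to0$ locally uniformly. Its Taylor coefficients show
that $\frac1m\sum\zeta_j^p\to0$ for every $p\se1$. Since $\min|\zeta_j|\to1$, the first
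assertion follows.

In particular we can choose a critical point $\zeta$ of each $P$ so that $\zeta\to1$.
From
\[
1\se|\zeta|^2\se\gamma^2+2c\,\Re(\zeta-c)
\]
we get $c\ie(1+o(1))\delta$. With \eqref{H2} and \eqref{cB}, this gives
$c\sim\delta\sim\theta$. Finally $|G(0)|\ie c+1/n$, so Lemma \ref{blas} gives
$T\se(2-o(1))\log n$.
\end{proof}

\begin{definition}
Let $\kappa=\max\{\varepsilon,\ c/\delta-1\}$. By Theorem \ref{rough}, $\kappa\to0$.
\end{definition}

\begin{theorem}\label{origin}
Under \eqref{H}, we have
\[
\gamma^m=(1+O(\kappa))\,c\qquad\text{and}\qquad A(0)B(0)=-1+O(\kappa).
\]
\end{theorem}

\begin{proof}
We have $N(0)=\gamma^2-c^2$ and $\sigma(0)=O(c)$. Since $\sum\zeta_j=mc$, we also have
$\log Q(w)=-mcw+O(m|w|^2)$ for $|w|\ie1/2$. As $mc^2=O(\varepsilon)$, identity
\eqref{II} gives
\begin{equation}\label{E0}
E(0)=(1+O(\varepsilon))\,\gamma^m .
\end{equation}
By \eqref{H2} and $c\ie(1+\kappa)\delta$, it follows that
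$|E(0)|\se(1-O(\kappa))\,c$.

For an estimate in the other direction, \eqref{I} gives
\begin{equation}\label{E1}
E(0)=-A(0)B(0)\,c+\frac{A(0)B'(0)}n .
\end{equation}
Let $t=|A(0)B(0)|$. By Theorem \ref{pick}, $|B'(0)|\ie1-|B(0)|^2\ie2(1-t)$. Since
$nc\se4$,
\[
|E(0)|\ie ct+\frac{2(1-t)}n\ie c\Big(1-\frac{1-t}2\Big).
\]
The two estimates show that $1-t=O(\kappa)$ and $|E(0)|=(1+O(\kappa))c$. With
\eqref{E0}, we obtain the first assertion and $E(0)=(1+O(\kappa))c$. Since
$B'(0)=O(\kappa)$, the second assertion follows from \eqref{E1}.
\end{proof}

\section{Upper Estimation of $\Pi(x)$}

Our aim is now to show that $\kappa=\varepsilon$. In this section and the next we
assume, in addition to \eqref{H}, that all the polynomials of the sequence satisfy
\begin{equation}\tag{X}\label{X}
c>(1+\varepsilon)\delta,\qquad\text{so that}\qquad c=(1+\kappa)\delta .
\end{equation}
The disk $|z-c|<\gamma$ then crosses the unit circle near $1$. We have
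\begin{equation}\label{cross}
\gamma^2-(1-c)^2=(c-\delta)(2-c-\delta)\sim2\kappa\delta .
\end{equation}

\begin{definition}
For a constant $M\se1$, we put
\[
\omega=\min\big\{1,\sqrt{\kappa\log n}\big\},\qquad
\xi=\frac{M\kappa}\omega,\qquad x=1-\xi .
\]
\end{definition}

Since $\kappa\to0$ and $\kappa\se n^{-1}\log^2n$, we have
\begin{equation}\label{xi}
\begin{gathered}
\xi\to0,\qquad \xi\se\kappa\se\frac1n,\qquad c+\delta=o(\xi),\\
\xi\log n\se M\omega,\qquad \frac\kappa{\xi^2}\ie\log n .
\end{gathered}
\end{equation}

\begin{theorem}\label{up}
Under \eqref{H} and \eqref{X}, we have $\omega\,\Pi(x)\to0$ for every fixed $M$.
\end{theorem}

\begin{proof}
Every critical point satisfies
\[
\gamma^2\ie|\zeta_j-c|^2=(1-c)|\zeta_j|^2+c|1-\zeta_j|^2-c(1-c)
\ie(1-c)^2+c|1-\zeta_j|^2 .
\]
By \eqref{cross}, this implies $|1-\zeta_j|^2\se\kappa$. Hence
\begin{equation}\label{mean}
\frac1m\sum_{j=1}^m\frac\kappa{|1-\zeta_j|^2}\longrightarrow0 .
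\end{equation}
Indeed, fix $0<\eta<1$. By Theorem \ref{rough}, the indices with $|1-\zeta_j|\ie\eta$
form a proportion at most $\eta+o(1)$, and their terms are at most $1$. The other terms
are at most $\kappa/\eta^2$, which tends to $0$.

Now $|1-\zeta_j|\ie|1-x\zeta_j|+\xi\ie2|1-x\zeta_j|$. Also, since
$|\zeta_j|\se1-\delta-c$, we have $1-x^2|\zeta_j|^2\ie2(\xi+\delta+c)\ie3\xi$. Lemma
\ref{logder} therefore gives
\[
\frac{\omega\,\Pi(x)}M=\frac\kappa\xi\,\Pi(x)
\ie\frac{12}n\sum_{j=1}^m\frac\kappa{|1-\zeta_j|^2}+\frac{2\kappa}{n\xi^2}.
\]
The right side tends to $0$ by \eqref{mean} and \eqref{xi}.
\end{proof}

\section{Lower Estimation of $\Pi(x)$}

\begin{theorem}\label{down}
There are absolute constants $M\se1$ and $c_0>0$ such that, under \eqref{H} and
\eqref{X}, we have $\omega\,\Pi(x)\se c_0$ for large $n$.
\end{theorem}

\begin{proof}
We first compare $W(x)$ with $E(x)$. Then we bound the numerator and the denominator of
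$\Pi(x)$.

\smallskip
\emph{Step 1.} The function $1+AB$ is holomorphic with nonnegative real part on the
disk $|z|<\gamma-c$. By \eqref{xi}, $\gamma-c-x\se\xi/2$. Theorem \ref{cara}, applied
to this disk, and Theorem \ref{origin} give
\[
|1+A(x)B(x)|\ie\frac4\xi\,|1+A(0)B(0)|=O(\kappa/\xi).
\]
Hence $1-|B(x)|=O(\kappa/\xi)$, and $B'(x)=O(\kappa/\xi^2)$ by Theorem \ref{pick}.
Multiplying \eqref{I} by $A$, we get
\[
E-W=-(1+AB)W+\frac{A\,(1-zW)B'}n .
\]
Since $n\xi\se1$, there is an absolute constant $C_1$, independent of $M$, such that
\begin{equation}\label{EW}
|E(x)-W(x)|\ie C_1\frac\kappa\xi=\frac{C_1\omega}M .
\end{equation}

\emph{Step 2.} By Lemma \ref{blas}, Theorem \ref{rough} and \eqref{xi},
\[
|E(x)|\ie|G(x)|\ie e^{-\xi(\log n)/4}\ie e^{-M\omega/4}.
\]
As $0<\omega\ie1$, concavity gives $1-e^{-M\omega/4}\se(1-e^{-M/4})\omega$. We now fix
$M$ so that $e^{-M/4}+C_1/M\ie1/2$. Then \eqref{EW} gives
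\begin{equation}\label{num}
1-|xW(x)|^2\se1-|W(x)|\se\omega/2 .
\end{equation}

\emph{Step 3.} Let $Y=|1-xW(x)|$, so that $0<Y\ie2$. We show that $Y=O(\omega)$. This
is clear if $\omega=1$. Otherwise
\[
\omega^2=\kappa\log n,\qquad \xi\log n=M\omega,\qquad
\xi^2=\frac{M^2\kappa}{\log n}\ie\kappa ,
\]
and we estimate the two factors in \eqref{II}. For the first one,
\[
\frac{N(x)}\gamma=1-\delta+cx+O(\delta^2)=1+\kappa\delta-c\xi+O(\delta^2)
=1+O(\delta\xi),
\]
so $m\log(N(x)/\gamma)=O(\xi\log n)=O(\omega)$.

For the second one, a direct computation gives
\[
x-\sigma(x)=\frac{x\big(\gamma^2-(1-c)^2\big)+c\,\xi^2}{N(x)} .
\]
By \eqref{cross}, this number is positive and is $O(\kappa\delta)$. For
$t\in[\sigma(x),x]$ we thus have $(x-t)/(1-xt)=O(\kappa\delta/\xi)=o(1)$. Theorem
\ref{cara}, applied to $1-zW$, gives $|1-tW(t)|\se Y/2$. By Lemma \ref{logder},
\[
\Big|\frac{Q'(t)}{Q(t)}\Big|\ie\frac{2n}Y+\frac1\xi\ie\frac{4n}Y .
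\]
The integral of $Q'/Q$ over $[\sigma(x),x]$ is therefore
$O(n\kappa\delta/Y)=O(\omega^2/Y)$.

So \eqref{II} gives $E(x)=e^w$ with $w=O(\omega+\omega^2/Y)$. Since $|E(x)|\ie1$, we
have $\Re w\ie0$, hence $|1-E(x)|\ie|w|$. With \eqref{EW},
\[
Y\ie\xi+|1-E(x)|+|E(x)-W(x)|=O\Big(\omega+\frac{\omega^2}Y\Big).
\]
If $Y\se\omega$, the right side is $O(\omega)$. Thus $Y=O(\omega)$ in all cases.

\smallskip
By \eqref{num}, $\omega\,\Pi(x)\se\omega^2/(2Y^2)$, which is bounded below by a
positive absolute constant.
\end{proof}

\section{Main Result and Conclusion}

The two estimates of $\Pi(x)$ are incompatible. This gives the following description of
the nearly extremal polynomials.

\begin{theorem}\label{stab}
For every sequence satisfying \eqref{H}, and for $n$ large enough,
\[
\gamma=\rho_n+O(\varepsilon/n),\qquad c=(1+O(\varepsilon))(1-\rho_n),
\]
\[
\sum_{i=1}^n(1-|z_i|)+\sum_{j=1}^{n-1}\big(|\zeta_j-c|-\gamma\big)=O(\varepsilon).
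\]
\end{theorem}

\begin{proof}
By Theorems \ref{up} and \ref{down}, no subsequence satisfies \eqref{X}. So for large
$n$ we have $c\ie(1+\varepsilon)\delta$ and $\kappa=\varepsilon$. Theorem \ref{origin}
and \eqref{H2} give
\[
(1-2\varepsilon)\theta\ie\gamma^m=(1+O(\varepsilon))\,c\ie(1+O(\varepsilon))\,\theta .
\]
Since $\theta=\rho_n^m$, the first two assertions follow.

Theorem \ref{origin} also gives $\prod|z_i|=|B(0)|\se1-O(\varepsilon)$, and
$\sum(1-|z_i|)\ie-\log\prod|z_i|$. Finally, Theorem \ref{cara} gives
$1+A(c)B(c)=O(\varepsilon)$, so that
\[
1+\sum_j\Big(\frac{|\zeta_j-c|}\gamma-1\Big)\ie\prod_j\frac{|\zeta_j-c|}\gamma
=\frac1{|A(c)|}\ie1+O(\varepsilon). \qedhere
\]
\end{proof}

\begin{theorem}[Main result]\label{main}
Let $\rho_n$ be the positive root of $x^{n-1}+x=1$. There is an absolute constant $C$
such that, for all $n\se2$,
\[
\rho_n-C\,\frac{\log^3n}{n^2}\ie\gamma_n\ie\rho_n+C\,\frac{\log^2n}{n^2}.
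\]
In particular, if $\lambda_ne^{\lambda_n}=n$, then
\[
n(1-\gamma_n)=\lambda_n+O\Big(\frac{\log^3n}n\Big)=\log n-\log\log n+o(1).
\]
\end{theorem}

\begin{proof}
Finitely many degrees can be absorbed in $C$. The lower bound is Theorem \ref{lower}.
For the upper bound, we may assume that $\gamma_n\se\rho_n$ for infinitely many $n$.
For each such $n$, compactness provides a polynomial with $d(P)=\gamma_n$. These
polynomials satisfy \eqref{H} with $\varepsilon=n^{-1}\log^2n$, and Theorem \ref{stab}
applies. The last formula follows from Lemma \ref{rho}.
\end{proof}

The bound \eqref{low} holds in every degree. It is good when $S(n-1,k-1)$ is close to
$S(n-1,k)$, since by \eqref{stir} these numbers are equal exactly when
$c_{n,k}=1/(k+1)$. The table shows some favourable small degrees, with values rounded
to three decimals. For $n=3$ we recover Pawlowski's value $2/3$.
\[
\begin{array}{|c|c|c|c|c|c|c|}
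\hline
n&k&c_{n,k}&n^{-1/(n-1)}&\text{bound \eqref{low}}&\rho_n&\sqrt{(n-2)/(n-1)}\\ \hline
3&2&0.333&0.577&0.667&0.618&0.707\\ \hline
5&3&0.280&0.669&0.720&0.724&0.866\\ \hline
8&4&0.177&0.743&0.777&0.797&0.926\\ \hline
10&5&0.183&0.774&0.817&0.824&0.943\\ \hline
13&6&0.148&0.808&0.852&0.853&0.957\\ \hline
\end{array}
\]

\medskip
{\bf Conclusion.}
Theorem \ref{main} determines $1-\gamma_n$ with relative error $O(n^{-1}\log^2n)$. In
high degree the centroid of an extremal polynomial is not at the origin. It lies at
distance about $(\log n)/n$ from it, and the critical points are close to a circle
around it which is almost tangent to the unit circle. We have not found the exact value
of $\gamma_n$ for a given $n\se4$. Because of the compactness argument, we also give no
numerical value for $C$. The bounds of Corollary \ref{explicit} and Theorem
\ref{family} are fully explicit.

\section{Proofs of lemmas}\label{proofs}

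\begin{proof}[Proof of Lemma \ref{rho}]
The function $(1-u)^m-u$ decreases on $[0,1]$ and vanishes at $\theta$. At
$u=(\log n)/m$ it is at most $1/n-u\ie0$, so $\theta\ie(\log n)/m$. Hence
\[
\log\theta=m\log(1-\theta)=-n\theta+O(n^{-1}\log^2n).
\]
This means $g(n\theta)=g(\lambda_n)+O(n^{-1}\log^2n)$, where $g(u)=u+\log u$. Since
$g'\se1$, the first assertion follows. The second comes from
$\lambda_n=\log n-\log\lambda_n$ and $\lambda_n\sim\log n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diff}]
This is a classical argument. We have $D_{n,0}(t)=t^n$ and
$D_{n,k+1}(t)=D_{n,k}(t+1)-D_{n,k}(t)$, which gives the degrees. Assume the result for
some $k<n$. If $\Re t>-(k+1)/2$, then $t+1$ is strictly farther than $t$ from every
zero of $D_{n,k}$, so $|D_{n,k}(t+1)|>|D_{n,k}(t)|$. If $\Re t<-(k+1)/2$, the
inequality is reversed. In both cases $D_{n,k+1}(t)\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{logder}]
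Put $f(z)=zW(z)$. From $P^*=(1-f)Q$ and $(P^*)'=-nWQ$ we get
\[
\frac{Q'}Q+\frac{nW}{1-f}=\frac{f'}{1-f}.
\]
By Theorem \ref{pick} and $|f(z)|\ie|z|$, the right side has modulus at most
$(1+|f|)/(1-|z|^2)\ie1/(1-|z|)$. Moreover
\[
\sum_{j=1}^m\frac{1+\overline{\zeta_j}z}{1-\overline{\zeta_j}z}
=m-2z\frac{Q'}Q=n\,\frac{1+f}{1-f}-1-\frac{2zf'}{1-f}.
\]
Taking real parts at $z=x$ gives the second inequality, because
$1+2x/(1-x)\ie2/(1-x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{blas}]
Since $c$ is the centroid of the $\zeta_j$,
\[
\sum|\zeta_j|^2=mc^2+\sum|\zeta_j-c|^2\se m(c^2+\gamma^2),
\]
which bounds $T$. By \eqref{refl},
\[
\Big|\frac{x-\zeta_j}{1-\overline{\zeta_j}x}\Big|^2
=1-\frac{(1-x^2)(1-|\zeta_j|^2)}{|1-x\zeta_j|^2}
\ie\exp\Big(-\frac{(1-x)(1-|\zeta_j|^2)}2\Big).
\]
The product over $j$ gives the bound for $|G(x)|$. Finally $|G(0)|=\prod|\zeta_j|$, and
for each $j$ we have $|\zeta_j|\se\gamma-c$ and
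$-\log|\zeta_j|^2\ie(1-|\zeta_j|^2)/|\zeta_j|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{circle}]
We have $\sum(1-|z_i|)\ie-\log|P(0)|\ie\log n$. So at most $(\log n)/(1-r_2)$ of the
moduli $|z_i|$ belong to $[r_1,r_2]$. They cut this interval into subintervals. Let $r$
be the midpoint of a longest one. Then $\big||z_i|-r\big|\se\eta/\log n$ for all $i$,
where $\eta>0$ depends only on $r_1$ and $r_2$. For $|z|=r$,
\[
\Big|\frac{B'(z)}{B(z)}\Big|
\ie\sum_{i=1}^n\frac{1-|z_i|^2}{|z-z_i|\,|1-\overline{z_i}z|}
\ie\frac{2\log^2n}{\eta\,(1-r_2)} . \qedhere
\]
\end{proof}

\end{document}
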